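\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\title[Large deviations for Kac-like walks: a short proof]
{A short proof of the large deviation bounds\\ for Kac-like walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basile, Benedetto, Bertini and Orrieri proved large deviation bounds for the empirical measure and flow of a Kac-type particle system whose collisions conserve only the momentum. We give a simpler proof, under weaker assumptions. The lower bound needs one truncation and no mollification, and all the compactness comes from one supermartingale. We also show by an example that the moment restriction in the lower bound cannot be dropped.
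\end{abstract}

\maketitle

\section{Introduction}

In a spatially homogeneous dilute gas, the law $\pi_t$ of the velocity of a particle evolves by the Boltzmann equation, whose weak form is
\begin{equation*}
\frac{\de}{\de t}\pi_t(\phi)=\frac12\int \pi_t(\de v)\,\pi_t(\de v_*)\,r(v,v_*;\de v',\de v'_*)\big[\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)\big].
\end{equation*}
Here $r$ is the rate at which a pair of velocities $(v,v_*)$ is turned into $(v',v_*')$. Kac \cite{K} obtained such an equation as the typical behavior of $N$ particles that collide in random pairs. The study of atypical behavior began with the upper bound of L\'eonard \cite{Le} and with the work of Rezakhanlou \cite{Re} on discrete velocities.

The rate function is explicit if one also records the flow $Q$, the normalized counting measure of the collisions. It is the relative entropy of the initial datum plus the relative entropy of $Q$ with respect to the flow predicted by the Boltzmann equation. For collisions that conserve momentum but not energy, Basile, Benedetto, Bertini and Orrieri \cite{BBBO} proved the upper bound with this rate function, and the lower bound on flows with finite second moment. Restricted lower bounds for energy conserving models were then obtained in \cite{He,BBBC}, again by tilting the dynamics and approximating the path. Sun \cite{Su} treats bounded tilts of general $k$-nary interactions by a coupling.

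We give a simpler proof of the theorem of \cite{BBBO}. The main difficulty is to approximate a path of finite rate by paths that a bounded tilt can produce. In \cite{BBBO} the path is first mollified. The flow is then truncated, and the particles that the deleted collisions would have produced are added to the initial datum. We keep this device of a reservoir, but apply it directly to the given path. Two observations make this possible.
\begin{itemize}
\item Finite rate and the moment condition already force the outgoing velocities to have finite entropy (Lemma \ref{l:h}). Hence the reservoir is cheap without any smoothing.
\item The modified path dominates the original one, up to normalization. Hence the new tilt is bounded by the truncated old one, and neither the density nor the kernel has to be positive. Monotonicity of the rates is used in a similar way in \cite{PR}, for finitely many species.
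\end{itemize}

The rest of the proof is also shortened. The initial datum and the flow determine the path, so we argue by compactness on these two objects. One supermartingale then replaces the three tightness estimates of \cite{BBBO}, and no modulus of continuity has to be estimated. The constraint of zero total momentum is absorbed by a single particle, which removes the local limit theorem and the need for centered tilts. The law of large numbers for the tilted walk is read off from the hierarchy of its marginals. This argument goes back to Kac \cite{K}; see \cite{GM} for chaos in total variation. It works for merely measurable tilts, and it replaces the compactness and uniqueness argument of \cite{BBBO}.

The exponential change of measure is the usual one. Beyond textbook probability, we quote only the variational formula for the entropy and the exponential formulas for jump processes.

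\section{Notation and main result}

\subsection*{Kac walk}
Fix $T>0$. A collision is a point $(t;v,v_*,v',v'_*)$ of $E:=[0,T]\times(\R^d)^4$. A function or measure on $E$ is \emph{symmetric} if it is invariant under each of the exchanges $v\leftrightarrow v_*$ and $v'\leftrightarrow v'_*$. We set $\zeta(v)=|v|^2$ and
\begin{equation*}
w=\frac{v-v_*}{\sqrt2},\qquad w'=\frac{v'-v'_*}{\sqrt2},\qquad
\bar\nabla\phi=\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*).
\end{equation*}
When $v+v_*=v'+v'_*$,
\begin{equation}\label{kin}
v'=\frac{v+v_*}2+\frac{w'}{\sqrt2},\quad
|v'|^2+|v'_*|^2=\frac{|v+v_*|^2}{2}+|w'|^2,\quad
\bar\nabla\zeta=|w'|^2-|w|^2 .
\end{equation}
Finite measures carry the weak topology, that is, the one of duality with bounded continuous functions. The letter $C$ denotes constants that do not depend on $N$ and may change from line to line.

The collision rate $r$ is a continuous map from $\R^d\times\R^d$ to the finite positive measures on $\R^d\times\R^d$. For a function $F$ on $E$ we write
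\begin{equation*}
r[F](t,v,v_*)=\int r(v,v_*;\de v',\de v'_*)\,F(t;v,v_*,v',v'_*).
\end{equation*}

\begin{assumption}\label{a:r}
There are $\eta>0$ and $\gamma\in[0,2)$ such that:
\begin{itemize}
\item[(i)] $r(v,v_*;\cdot)$ is carried by $\{v'+v'_*=v+v_*\}$, where it equals $B(v,v_*,w')\de w'$;
\item[(ii)] $r$ is invariant under $v\leftrightarrow v_*$ and under $v'\leftrightarrow v'_*$;
\item[(iii)] $r[e^{\eta|w'|^2}]\le C(1+|v-v_*|^\gamma)$;
\item[(iv)] $B(v,v_*,w')\le Ce^{C(|v|^2+|v_*|^2+|w'|^2)}$.
\end{itemize}
\end{assumption}

The Kac walk is the Markov process $(v_1(t),\dots,v_N(t))$, $t\in[0,T]$, in which each unordered pair $\{i,j\}$ jumps from $(v_i,v_j)$ to $(v',v'_*)$ at rate $N^{-1}r(v_i,v_j;\de v',\de v'_*)$. It starts from a product measure conditioned on zero total momentum.

\begin{assumption}\label{a:m}
Let $m$ be a probability density on $\R^d$ with zero mean such that, for some $c\in(0,1)$,
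\begin{equation}\label{gauss}
c\,e^{-|v|^2/c}\le m(v)\le c^{-1}e^{-c|v|^2}.
\end{equation}
The initial law is $\nu^N=m^{\otimes N}(\,\cdot\,|\sum_iv_i=0)$. Explicitly, $v_N=-\sum_{i<N}v_i$, and $(v_1,\dots,v_{N-1})$ has density $Z_N^{-1}\prod_{i=1}^Nm(v_i)$.
\end{assumption}

The law of the walk is denoted by $\bb P^N$, and its expectation by $\bb E^N$.

\subsection*{Empirical measure and flow}
Let $\ms P_0$ be the set of probabilities on $\R^d$ with zero mean, with the Wasserstein distance $W_1$. The sets $\{\mu\in\ms P_0:\mu(\zeta)\le\ell\}$ are compact, and on them $W_1$ induces the weak topology. Let $\ms M$ be the set of symmetric finite positive measures on $E$.

The empirical measure is $\pi^N_t=N^{-1}\sum_i\delta_{v_i(t)}$. The empirical flow $Q^N\in\ms M$ is defined by letting $NQ^N(F)$, for symmetric $F$, be the sum of the values of $F$ over the collisions of the walk.

For $Q\in\ms M$, let $Q_{[0,t]}$ be its restriction to times in $[0,t]$. Define the incoming and outgoing marginals by
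\begin{equation*}
Q^-(\phi)=Q\big(\phi(v)+\phi(v_*)\big),\qquad Q^+(\phi)=Q\big(\phi(v')+\phi(v'_*)\big).
\end{equation*}
Let $\ms S$ be the set of $(\pi,Q)\in D([0,T];\ms P_0)\times\ms M$ that satisfy the balance equation
\begin{equation}\label{bal}
\pi_t=\pi_0+Q^+_{[0,t]}-Q^-_{[0,t]},\qquad t\in[0,T].
\end{equation}
It carries the product of the Skorokhod and weak topologies, and it contains $(\pi^N,Q^N)$ almost surely.

In \cite{BBBO} the balance equation is written as $\pi_T(\phi_T)-\pi_0(\phi_0)-\int_0^T\pi_t(\partial_t\phi_t)\de t=Q(\bar\nabla\phi)$. This follows from \eqref{bal} by Fubini's theorem. Conversely, it gives \eqref{bal} by right continuity, on taking $\phi_s(v)=\chi(s)\psi(v)$ with $\chi\downarrow\id_{[0,t]}$.

\subsection*{The rate function}
Let $\Psi(x)=x\log x-x+1$. For finite positive measures, set $H(\mu|\nu)=\nu\big(\Psi(\de\mu/\de\nu)\big)$ if $\mu\ll\nu$, and $H(\mu|\nu)=+\infty$ otherwise. For probabilities this is the usual relative entropy. To a path $\pi$ we associate the flow
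\begin{equation*}
Q^\pi(F)=\frac12\int_0^T\pi_t\otimes\pi_t\big(r[F]\big)\de t .
\end{equation*}
Let $\ms S_{\rm ac}$ be the set of $(\pi,Q)\in\ms S$ such that $\pi$ is continuous, $\sup_t\pi_t(\zeta)<\infty$ and $Q\ll Q^\pi$. On this set $Q^\pi$ is finite, by Assumption \ref{a:r}(iii). Define
\begin{equation*}
I(\pi,Q)=H(\pi_0|m)+H(Q|Q^\pi)\ \text{ on }\ms S_{\rm ac},\qquad I=+\infty\ \text{ elsewhere},
\end{equation*}
and let $\hat{\ms S}=\{(\pi,Q)\in\ms S: Q(|v+v_*|^2)<\infty\}$.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:r} and \ref{a:m}, if $\mc C\subset\ms S$ is closed and $\mc A\subset\ms S$ is open, then
\begin{align*}
\varlimsup_{N\to\infty}\frac1N\log\bb P^N\big((\pi^N,Q^N)\in\mc C\big)&\le-\inf_{\mc C}I,\\
\varliminf_{N\to\infty}\frac1N\log\bb P^N\big((\pi^N,Q^N)\in\mc A\big)&\ge-\inf_{\mc A\cap\hat{\ms S}}I .
\end{align*}
\end{theorem}

This contains the main theorem of \cite{BBBO}. The kernel there satisfies Assumption \ref{a:r} and, in addition,
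\begin{equation}\label{pos}
B(v,v_*,w')\ge c_0e^{-c_0|w'|^2}\qquad\text{for some }c_0>0.
\end{equation}
The density $m$ there has a Gaussian lower bound, and $me^{a\zeta}$ is integrable with integrable Fourier transform for some $a>0$. Then $me^{a\zeta}$ is bounded, so \eqref{gauss} holds. Finally, \cite{BBBO} uses the weak* topology on measures. If this is read as duality with the functions vanishing at infinity, then $\ms S$ has fewer open and closed sets than here, while the continuity of $r$ is the same condition, by Assumption \ref{a:r}(iii).

\section{Upper bound}

We first confine $(\pi^N,Q^N)$ to sets on which $(\pi_0,Q)$ ranges in a compact set. We then cover that compact set by finitely many neighborhoods, and estimate each of them by Chebyshev's inequality. Let
\begin{gather*}
G=\log\big(2+|v|^2+|v_*|^2+|v'|^2+|v'_*|^2\big)+\tfrac\eta4|w|^2,\\
K_\ell=\Big\{(\pi,Q)\in\ms S:\ \sup_t\pi_t(\zeta)\le\ell,\ Q(G)\le\ell\Big\}.
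\end{gather*}
The last term of $G$ is needed only for the final example. By Prokhorov's theorem, the pairs $(\pi_0,Q)$ with $(\pi,Q)\in K_\ell$ form a relatively compact subset of the metrizable space $\ms P_0\times\ms M$.

\begin{proposition}[A priori bound]\label{p:tight}
We have
\begin{equation*}
\lim_{\ell\to\infty}\varlimsup_{N\to\infty}\frac1N\log\bb P^N\big((\pi^N,Q^N)\notin K_\ell\big)=-\infty .
\end{equation*}
\end{proposition}

The initial law enters through the next lemma. Its proof, and later the lower bound, use a consequence of the central limit theorem: if $v_1,v_2,\dots$ are i.i.d., centered and square integrable, then
\begin{equation}\label{clt}
\varliminf_{N\to\infty}\bb P\big(|v_1+\dots+v_{N-1}|^2\le\epsilon N\big)>0\qquad\text{for every }\epsilon>0 .
\end{equation}

\begin{lemma}\label{l:init}
We have $Z_N\le1/c$. If $me^\phi$ is bounded and integrable, then
\begin{equation*}
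\varlimsup_{N\to\infty}\frac1N\log\bb E^N\big(e^{N\pi^N_0(\phi)}\big)\le m(e^\phi-1).
\end{equation*}
\end{lemma}

\begin{proof}
The constant $Z_N$ is the mean of $m(-v_1-\dots-v_{N-1})$ under $m^{\otimes(N-1)}$. By \eqref{gauss} and \eqref{clt}, it is at most $1/c$, and $\varliminf_N N^{-1}\log Z_N\ge-\epsilon/c$ for every $\epsilon>0$. Bounding the last factor of the density by its supremum,
\begin{equation*}
\bb E^N\big(e^{N\pi^N_0(\phi)}\big)\le Z_N^{-1}\sup(me^\phi)\,m(e^\phi)^{N-1}.
\end{equation*}
We conclude with $\log x\le x-1$.
\end{proof}

The compensator of $Q^N$ is the measure
\begin{equation*}
\bar Q^N(F)=\frac1{2N^2}\sum_{i\ne j}\int_0^Tr[F]\big(t,v_i(t),v_j(t)\big)\de t .
\end{equation*}
The difference $Q^{\pi^N}-\bar Q^N$ consists of the terms $i=j$, so it is positive and has mass at most $C/N$. If $F$ is symmetric and continuous, and $r[e^F]$ is locally bounded, then
\begin{equation*}
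M^F_t=\exp\big\{NQ^N_{[0,t]}(F)-N\bar Q^N_{[0,t]}(e^F-1)\big\}
\end{equation*}
is a positive local martingale, hence a supermartingale; see \cite[Ch.~VIII]{Br}.

\begin{proof}[Proof of Proposition \ref{p:tight}]
Take $F=G+\frac\eta2\bar\nabla\zeta$. By \eqref{kin}, on collisions that conserve momentum,
\begin{equation*}
e^F\le2(1+|v|^2+|v_*|^2)(1+|w'|^2)\,e^{\eta|w'|^2/2}\,e^{-\eta|w|^2/4}.
\end{equation*}
Assumption \ref{a:r}(iii) then gives $r[e^F]\le C(1+|v|^2+|v_*|^2)$.

Let $\kappa\ge1$. The event $\{\sup_tM^F_t>e^{N\kappa}\}$ has probability at most $e^{-N\kappa}$, by the maximal inequality. The event $\{\pi^N_0(\zeta)>\kappa\}$ has probability at most $e^{-N(c\kappa/2-C)}$ for large $N$, by Lemma \ref{l:init} with $\phi=c\zeta/2$. Since $Q^N_{[0,t]}(\bar\nabla\zeta)=\pi^N_t(\zeta)-\pi^N_0(\zeta)$, outside these two events
\begin{equation*}
Q^N_{[0,t]}(G)+\frac\eta2\pi^N_t(\zeta)\le\Big(1+\frac\eta2\Big)\kappa+C\int_0^t\big(1+\pi^N_s(\zeta)\big)\de s,\qquad t\in[0,T].
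\end{equation*}
Gronwall's lemma yields $(\pi^N,Q^N)\in K_{C\kappa}$, with $C$ independent of $\kappa$.
\end{proof}

\subsection*{Upper bound on $K_\ell$}
The following lemma takes the place of equicontinuity estimates. It is used for both bounds.

\begin{lemma}\label{l:cont}
Let $(\pi^n,Q^n)\in K_\ell$ and $(\pi^n_0,Q^n)\to(\mu,Q)$ in $\ms P_0\times\ms M$. Set $\pi_t=\mu+Q^+_{[0,t]}-Q^-_{[0,t]}$. Then $\pi_t\in\ms P_0$ and $\pi_t(\zeta)\le\ell$ for all but countably many $t$, and $Q^{\pi^n}\to Q^\pi$.

If moreover $Q\ll Q^\pi$, then $\pi_0=\mu$, $(\pi,Q)\in\ms S_{\rm ac}$, and $(\pi^n,Q^n)\to(\pi,Q)$ in $\ms S$.
\end{lemma}

\begin{proof}
Suppose that $t$ is not an atom of the time marginal of $Q$, and let $t_n\to t$. Then $Q^n_{[0,t_n]}\to Q_{[0,t]}$ weakly, so $\pi^n_{t_n}\to\pi_t$ weakly by \eqref{bal}. Since $\pi^n_{t_n}(\zeta)\le\ell$, the convergence holds in $\ms P_0$, and $\pi_t(\zeta)\le\ell$.

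For $F\in C_b(E)$, the function $r[F]$ is continuous in $(v,v_*)$ and is $O(1+|v-v_*|^\gamma)$ with $\gamma<2$. Thus $\pi^n_t\otimes\pi^n_t(r[F])\to\pi_t\otimes\pi_t(r[F])$ boundedly, for almost every $t$. This proves $Q^{\pi^n}\to Q^\pi$.

If $Q\ll Q^\pi$, the time marginal has no atoms. Then $\pi_0=\mu$, the path $\pi$ is continuous, and $\pi^n_{t_n}\to\pi_t$ whenever $t_n\to t$. Hence $\pi^n\to\pi$ uniformly.
\end{proof}

For finite positive measures on a Polish space,
\begin{equation}\label{var}
H(\mu|\nu)=\sup_{F\in C_b}\big\{\mu(F)-\nu(e^F-1)\big\}.
\end{equation}
This is the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}, as one sees by optimizing over constants added to $F$. If $\mu$ and $\nu$ are symmetric, then symmetric $F$ suffice, by Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{t:main}: upper bound]
For $\phi\in C_b(\R^d)$ and symmetric $F\in C_b(E)$, let
\begin{equation*}
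I_{\phi,F}(\pi,Q)=\pi_0(\phi)-m(e^\phi-1)+Q(F)-Q^\pi(e^F-1).
\end{equation*}
We have $\exp\{NI_{\phi,F}(\pi^N,Q^N)\}\le C\exp\{N\pi^N_0(\phi)-Nm(e^\phi-1)\}\,M^F_T$. By Lemma \ref{l:init} and Chebyshev's inequality, for every real $a$,
\begin{equation}\label{cheb}
\varlimsup_{N\to\infty}\frac1N\log\bb P^N\big(I_{\phi,F}(\pi^N,Q^N)>a\big)\le-a .
\end{equation}

Fix $a<\inf_{\mc C}I$ and $\ell>0$. Let $X$ be the closure of $\{(\pi_0,Q):(\pi,Q)\in\mc C\cap K_\ell\}$, which is compact. Given $(\mu,Q)\in X$, define $\pi$ as in Lemma \ref{l:cont}. Then
\begin{equation*}
H(\mu|m)+H(Q|Q^\pi)>a .
\end{equation*}
Indeed, the left side is infinite unless $Q\ll Q^\pi$. In that case $(\pi,Q)\in\mc C\cap\ms S_{\rm ac}$ by Lemma \ref{l:cont}, and the left side equals $I(\pi,Q)$.

By \eqref{var} and the convergence $Q^{\pi^n}\to Q^\pi$ in Lemma \ref{l:cont}, there are $\phi$, $F$ and a neighborhood $U$ of $(\mu,Q)$ such that $I_{\phi,F}(\pi',Q')>a$ for all $(\pi',Q')\in K_\ell$ with $(\pi'_0,Q')\in U$. Finitely many such $U$ cover $X$, so finitely many sets $\{I_{\phi,F}>a\}$ cover $\mc C\cap K_\ell$. Apply \eqref{cheb} and Proposition \ref{p:tight}, then let $\ell\to\infty$ and $a\uparrow\inf_{\mc C}I$.
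\end{proof}

\section{Lower bound}

We first treat the paths that a bounded tilt can produce. We then show that they approximate, together with their cost, every path of finite rate in $\hat{\ms S}$.

\subsection*{Perturbed Kac walks}

\begin{definition}
A pair $(\pi,Q)\in\ms S_{\rm ac}$ is \emph{regular} if $H(\pi_0|m)<\infty$ and $Q=\rho\,Q^\pi$ for a symmetric, bounded Borel function $\rho\ge0$ that vanishes outside a compact subset of $E$.
\end{definition}

Fix a regular pair, and let $f_0$ be the density of $\pi_0$. Define a law $\tilde{\bb P}^N$ as follows. The particles $1,\dots,N-1$ start independently with law $\pi_0$, and collide among themselves with $r$ replaced by $\rho\,r$. The particle $N$ has velocity $-\sum_{i<N}v_i(0)$ and never collides. Under $\tilde{\bb P}^N$, the compensator of $Q^N$ is
\begin{equation*}
\tilde Q^N(F)=\frac1{2N^2}\sum_{i,j<N,\ i\ne j}\int_0^Tr[\rho F]\big(t,v_i(t),v_j(t)\big)\de t .
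\end{equation*}

\begin{lemma}\label{l:lln}
Let $F$ be a symmetric Borel function with $\rho F^2$ bounded. Then $Q^N(F)$ and $\tilde Q^N(F)$ converge to $Q(F)$ in $\tilde{\bb P}^N$-probability.
\end{lemma}

\begin{proof}
Let $b=\sup r[\rho]<\infty$. Let $L^u_{ij}$ be the generator of the jumps of $(v_i,v_j)$ with rate $\rho\,r$ at time $u$. Its norm on bounded functions is at most $2b$. Let $P^N_k(t)$ be the law of $(v_1(t),\dots,v_k(t))$. For a Borel function $\psi(v_1,\dots,v_k)$ with $|\psi|\le1$, put $A_u\psi=\sum_{i\le k}L^u_{i,k+1}\psi$. For $s\le t$,
\begin{align*}
P^N_k(t)(\psi)-P^N_k(s)(\psi)&=\int_s^tP^N_{k+1}(u)(A_u\psi)\de u+O(k^2/N),\\
\pi_t^{\otimes k}(\psi)-\pi_s^{\otimes k}(\psi)&=\int_s^t\pi_u^{\otimes(k+1)}(A_u\psi)\de u .
\end{align*}
The first line is Dynkin's formula combined with the exchangeability of the first $N-1$ particles, and its error is uniform in $\psi$. For $k=1$, the second line is \eqref{bal} with $Q=\rho\,Q^\pi$. The product rule extends it to all $k$.

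Set $\Delta_k(t)=\varlimsup_N\sup_{|\psi|\le1}|P^N_k(t)(\psi)-\pi_t^{\otimes k}(\psi)|\le2$. Subtracting the two lines and using Fatou's lemma,
\begin{equation*}
\Delta_k(t)\le\Delta_k(s)+2bk\int_s^t\Delta_{k+1}(u)\de u .
\end{equation*}
If $\Delta_k(s)=0$ for all $k$, as is the case at $s=0$, then $n$ iterations give
\begin{equation*}
\Delta_k(t)\le2\binom{k+n-1}{n}\big(2b(t-s)\big)^n\le2^k\big(4b(t-s)\big)^n .
\end{equation*}
So $\Delta_k(t)=0$ for all $k$ when $4b(t-s)<1$. In finitely many steps, this holds on all of $[0,T]$.

The functions $r[\rho F]$ and $r[\rho F^2]$ are bounded. For each $t$, the cases $k=2,4$ show that the first two moments of $N^{-2}\sum_{i,j<N,\,i\ne j}r[\rho F](t,v_i(t),v_j(t))$ converge to $\pi_t\otimes\pi_t(r[\rho F])$ and to its square. Integrating in time, $\tilde Q^N(F)\to Q^\pi(\rho F)=Q(F)$ in $L^2$. Finally, $Q^N(F)-\tilde Q^N(F)$ is the terminal value of a martingale with predictable quadratic variation $\tilde Q^N(F^2)/N\le C/N$.
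\end{proof}

\begin{proposition}\label{p:reg}
If $(\pi,Q)$ is regular and belongs to the open set $\mc A$, then
\begin{equation*}
\varliminf_{N\to\infty}\frac1N\log\bb P^N\big((\pi^N,Q^N)\in\mc A\big)\ge-I(\pi,Q).
\end{equation*}
\end{proposition}

\begin{proof}
The change of measure formula for jump processes \cite[Ch.~VIII]{Br} gives $\tilde{\bb P}^N\ll\bb P^N$ and, $\tilde{\bb P}^N$-almost surely,
\begin{equation}\label{gir}
\begin{split}
\frac1N\log\frac{\de\tilde{\bb P}^N}{\de\bb P^N}
={}&\frac1N\sum_{i<N}\log\frac{f_0}{m}\big(v_i(0)\big)+\frac1N\log\frac{Z_N}{m(v_N(0))}\\
&+Q^N(\log\rho)-\tilde Q^N(1)+\bar Q^N(1).
\end{split}
\end{equation}
Fix $\epsilon\in(0,1)$ and condition $\tilde{\bb P}^N$ on the event $D_N=\{|v_N(0)|^2\le\epsilon N\}$. By \eqref{clt}, $\varliminf_N\tilde{\bb P}^N(D_N)>0$, so this conditioning preserves convergence in probability. Until the last step of the proof, all limits are in conditional probability.

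By the law of large numbers and Lemma \ref{l:lln}, $(\pi^N_0,Q^N)\to(\pi_0,Q)$. Also $\sup_t\pi^N_t(\zeta)\le\pi^N_0(\zeta)+Q^N(|\bar\nabla\zeta|)$. Hence, by the same two facts, $(\pi^N,Q^N)\in K_\ell$ with probability tending to one, where $\ell=2+\pi_0(\zeta)+Q(G+|\bar\nabla\zeta|)$. Lemma \ref{l:cont} now gives $(\pi^N,Q^N)\to(\pi,Q)$ in $\ms S$ and $Q^{\pi^N}(1)\to Q^\pi(1)$.

Consider the five terms in \eqref{gir}. The first tends to $H(\pi_0|m)$. The second is at most $\epsilon/c+C/N$ on $D_N$, by \eqref{gauss} and $Z_N\le1/c$. The third and fourth tend to $Q(\log\rho)$ and $-Q(1)$, by Lemma \ref{l:lln}, since $\rho\log^2\rho$ is bounded. The fifth is at most $Q^{\pi^N}(1)$. Moreover,
\begin{equation}\label{ent}
H(Q|Q^\pi)=Q(\log\rho)-Q(1)+Q^\pi(1).
\end{equation}
So there are events $D'_N\subset D_N$, with $\varliminf_N\tilde{\bb P}^N(D'_N)>0$, on which $(\pi^N,Q^N)\in\mc A$ and \eqref{gir} is at most $I(\pi,Q)+2\epsilon/c$. Therefore
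\begin{equation*}
\bb P^N\big((\pi^N,Q^N)\in\mc A\big)\ge e^{-N(I(\pi,Q)+2\epsilon/c)}\,\tilde{\bb P}^N(D'_N),
\end{equation*}
and $\epsilon$ is arbitrary.
\end{proof}

\subsection*{Approximation by regular paths}

\begin{theorem}\label{t:approx}
Let $(\pi,Q)\in\hat{\ms S}$ have finite rate. There are regular pairs $(\pi^n,Q^n)\to(\pi,Q)$ such that $\varlimsup_nI(\pi^n,Q^n)\le I(\pi,Q)$.
\end{theorem}

Together with Proposition \ref{p:reg}, this gives the lower bound in Theorem \ref{t:main}, since $(\pi,Q)\in\mc A$ implies $(\pi^n,Q^n)\in\mc A$ for large $n$. The next lemma is what makes mollification unnecessary. We write $Q=\rho\,Q^\pi$ with $\rho$ symmetric and finite, and $\check u(v)=u(-v)$. Densities are identified with the corresponding measures.

\begin{lemma}\label{l:h}
Let $(\pi,Q)\in\hat{\ms S}$ have finite rate. Then $Q^\pm(\zeta)<\infty$, and $Q^+$ has a density $h$ such that $H(h|m)$ and $H(\check h|m)$ are finite.
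\end{lemma}

\begin{proof}
Young's inequality $\rho F\le\Psi(\rho)+e^F-1$ shows that, for Borel $F\ge0$,
\begin{equation}\label{young}
Q^\pi(e^F-1)<\infty\quad\Longrightarrow\quad Q(F)<\infty .
\end{equation}
By Assumption \ref{a:r}(iii) we may take $F=\eta|w'|^2$. Then \eqref{kin} and the definition of $\hat{\ms S}$ give $Q^+(\zeta)<\infty$. By \eqref{bal}, $Q^-\le\pi_0+Q^+$, so also $Q^-(\zeta)<\infty$.

For fixed $(v,v_*)$, the velocity $v'$ is an invertible affine function of $w'$. Since $Q\ll Q^\pi$, it follows that $Q^+$ has a density $h$. Let $\xi=C(|v|^2+|v_*|^2+|w'|^2)$ be the exponent in Assumption \ref{a:r}(iv), so that $Be^{-\xi}\le C$ and $Q(\xi)<\infty$. For $F=\log(1+h(v')e^{-\xi})$,
\begin{equation*}
r[e^F-1]\le C\int h\Big(\frac{v+v_*}2+\frac{w'}{\sqrt2}\Big)\de w'=C\,2^{d/2}\int h\de v<\infty .
\end{equation*}
Thus $Q(F)<\infty$ by \eqref{young}, and
\begin{equation*}
\int h\log(1+h)\de v=2\,Q\big(\log(1+h(v'))\big)\le2\,Q(F+\xi)<\infty .
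\end{equation*}
We conclude because $\log(1/m)\le C(1+\zeta)$ and $h(\zeta)=\check h(\zeta)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
Let $\Omega_n=\{\rho\le n,\ |v|,|v_*|,|v'|,|v'_*|\le n\}$. We delete the flow $R=\id_{\Omega_n^c}Q$, whose dependence on $n$ is left implicit. Let $h_n$ be the density of $R^+$. Then $h\ge h_n\downarrow0$ almost everywhere. Define the reservoir
\begin{equation*}
\sigma^n_t=R^-_{[0,t]}+R^+_{(t,T]}+\check h_n .
\end{equation*}
In words, the particles that enter a deleted collision keep their velocities afterwards, and those that would leave it are present from the start. The term $\check h_n$ cancels the momentum of the added particles.

Since collisions conserve mass and momentum, $\sigma^n_t$ has mass $4R(1)$ and zero mean for every $t$. Furthermore,
\begin{equation*}
\sigma^n_0=h_n+\check h_n,\qquad \sigma^n_t=\sigma^n_0-R^+_{[0,t]}+R^-_{[0,t]} .
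\end{equation*}
So, with $\theta_n=(1+4R(1))^{-1}\to1$, the pair
\begin{equation*}
\pi^n=\theta_n(\pi+\sigma^n),\qquad Q^n=\theta_n\id_{\Omega_n}Q
\end{equation*}
satisfies \eqref{bal}. The path $\pi^n$ takes values in $\ms P_0$ and has bounded second moment. It is continuous because $Q$ has no atoms in time.

By Lemma \ref{l:h} and dominated convergence, $\sup_t\sigma^n_t(1+\zeta)\to0$. Hence $(\pi^n,Q^n)\to(\pi,Q)$ in $\ms S$. Since $r[1]\le C(1+|v|^2+|v_*|^2)$, we also get $Q^{\pi^n}(1)\to Q^\pi(1)$.

\smallskip
\noindent\emph{Cost of the flow.}
From $\pi^n\ge\theta_n\pi$ we get $Q^{\pi^n}\ge\theta_n^2Q^\pi$. Therefore $Q^n=\rho_nQ^{\pi^n}$ with a symmetric function $\rho_n\le\theta_n^{-1}\rho\,\id_{\Omega_n}$, which is bounded and has compact support. As $\log\rho\in L^1(Q)$,
\begin{equation*}
Q^n(\log\rho_n)\le\theta_n\,Q\big(\id_{\Omega_n}\log(\rho/\theta_n)\big)\longrightarrow Q(\log\rho).
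\end{equation*}
By \eqref{ent}, $\varlimsup_nH(Q^n|Q^{\pi^n})\le H(Q|Q^\pi)$.

\smallskip
\noindent\emph{Cost of the initial datum.}
Let $f_0$ be the density of $\pi_0$. The density $f^n=\theta_n(f_0+h_n+\check h_n)$ of $\pi^n_0$ tends to $f_0$ almost everywhere, and is at most $u=f_0+h+\check h$. The densities of finite entropy form a convex cone, so $H(u|m)<\infty$ by Lemma \ref{l:h}. By convexity, $0\le\Psi(f^n/m)\le1+\Psi(u/m)$. Thus $H(\pi^n_0|m)$ is finite, so that $(\pi^n,Q^n)$ is regular, and it tends to $H(\pi_0|m)$ by dominated convergence.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\subsection*{An example in which the unrestricted lower bound fails}
In \cite{BBBO} a path of finite rate outside $\hat{\ms S}$ is exhibited, but the validity of the lower bound outside $\hat{\ms S}$ is not decided. For energy conserving collisions, Heydecker \cite{He} showed that the unrestricted bound is false. It is false here too, because a flow of finite cost can dissipate infinite energy.

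Assume \eqref{pos}. Let $g_s$ be the centered Gaussian with covariance $s\,\mathrm{Id}$, and let $s_k=4^k+1$. For $k\ge1$, let $\Gamma_k$ be the symmetrized law of the momentum conserving collision in which $v$, $v_*$, $w'$ are independent with laws $g_{s_k}$, $g_1$, $g_1$. By \eqref{kin}, both outgoing velocities have law $g_{s_{k-1}}$. Set
\begin{equation*}
Q=\frac{\de t}{4T}\sum_{k\ge1}2^{-k}\Gamma_k,\qquad
\pi_t=\frac12g_1+\frac t{4T}(g_2-g_1)+\frac72\sum_{k\ge1}8^{-k}g_{s_k}.
\end{equation*}
The sum $\sum_{k\ge1}2^{-k}(2g_{s_{k-1}}-g_{s_k}-g_1)$ telescopes to $g_2-g_1$, so \eqref{bal} holds.

The densities of $\pi_t$ are bounded and have bounded second moments, so $H(\pi_0|m)<\infty$. They are also at least $C^{-1}(1+|v|)^{-d-3}$, as one sees from the term with $2^{k-1}\le1+|v|<2^k$. The density of $Q$ in the variables $(t,v,v_*,w')$ is bounded. Hence, by \eqref{pos},
\begin{equation*}
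\log\frac{\de Q}{\de Q^\pi}\le C\big(1+\log(1+|v|)+\log(1+|v_*|)+|w'|^2\big).
\end{equation*}
The right side has $\Gamma_k$-integral $O(k)$, so $I(\pi,Q)<\infty$.

On the other hand $\Gamma_k(|w|^2)\ge4^k/2$, so $Q(|w|^2)=\infty$. For every $\ell$, the set $\mc A_\ell=\{(\pi',Q')\in\ms S:\frac\eta4Q'(|w|^2)>\ell\}$ is therefore an open neighborhood of $(\pi,Q)$, and it is disjoint from $K_\ell$. By Proposition \ref{p:tight}, for large $\ell$,
\begin{equation*}
\varlimsup_{N\to\infty}\frac1N\log\bb P^N\big((\pi^N,Q^N)\in\mc A_\ell\big)<-I(\pi,Q)\le-\inf_{\mc A_\ell}I .
\end{equation*}
Thus $\hat{\ms S}$ cannot be replaced by $\ms S$ in Theorem \ref{t:main}.

\end{document}
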